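# A short proof of the Neukirch–Uchida theorem for ℓ-sealed extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karshon and Shusterman proved that every isomorphism between the Galois groups of two ℓ-sealed, abundant extensions of number fields is induced by a unique field isomorphism. This includes the classical Neukirch–Uchida theorem and its pro-ℓ-by-cyclotomic and tamely ramified variants. We give a complete proof in five short lemmas, using only textbook number theory. The proof avoids arithmetic equivalence and representation theory, and it needs abundance for only one of the two extensions.

## 1. Introduction

Fix a prime $\ell$. Let $\Omega$ be an algebraic extension of $\mathbb Q$. For a place $v$, let $\Omega_v$ be the union of the completions at $v$ of the number fields in $\Omega$. The following definitions are from [KS].

* $\Omega$ is **$\ell$-sealed** if $\mu_\ell\subseteq\Omega$ and there is a finite set $S$ of places of $\mathbb Q$ such that $\Omega$ has no $\mathbb Z/\ell\mathbb Z$-extension in which all places above $S$ split completely. The condition persists when $S$ is enlarged.
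* An algebraic extension of $\mathbb Q_p$ is **abundant** if it contains the $\mathbb Z_p^2$-extension of $\mathbb Q_p$ or the maximal tamely ramified extension of $\mathbb Q_p$. The field $\Omega$ is **abundant** if, for all primes $p$ outside a set of density zero, $\Omega_v$ is abundant for every $v$ above $p$.

**Theorem.** *Let $K_1,K_2$ be number fields, and let $\Omega_i/K_i$ be Galois extensions with groups $G_i$. Suppose that $\Omega_1$ and $\Omega_2$ are $\ell$-sealed and that $\Omega_1$ is abundant. Then for every isomorphism of profinite groups $\alpha:G_1\to G_2$ there is a unique field isomorphism $\sigma:\Omega_1\to\Omega_2$ such that*
$$\alpha(g)=\sigma g\sigma^{-1}\qquad(g\in G_1).$$
*It satisfies $\sigma(K_1)=K_2$.*

### Previous work

The case of algebraically closed $\Omega_i$ is due to Neukirch [N1] and Uchida [U1], and the solvably closed case to Uchida [U2]. With both $\Omega_i$ abundant, the Theorem is the main result of Karshon and Shusterman [KS, Theorem 9.4].

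Theirs is the only proof I know in this generality. It passes through some twenty-five intermediate results. Its local half constructs a bijection between primes. Its global half deduces arithmetic equivalence from a theorem of Stuart and Perlis [SP]. Following Uchida, it then applies Gassmann's criterion to auxiliary extensions with group $\mathbb F_\ell[G]^n$ to show that the base fields are isomorphic. A second construction of auxiliary fields makes the isomorphism compatible with $\alpha$.

There are two recent alternatives to the global half in related settings.

* Solomatin [So] gives new proofs for open subgroups of the absolute Galois group of $\mathbb Q$ and of its maximal prosolvable quotient. He takes Neukirch's theorem on arithmetic equivalence as input, and uses Clifford theory and extensions with group $\mathbb F_\ell[G]$.
* Minamide, Sawada and Tsujimura [MST] treat absolute Galois groups of certain infinite algebraic extensions of $\mathbb Q$. They use free pro-$p$ subgroups to show that isomorphisms preserving the conjugacy classes of procyclic subgroups are given by conjugation.

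### What is new

The contribution is a simpler proof of both halves. The removal of the abundance hypothesis on $\Omega_2$ is a by-product.

1. **The local half** (Lemmas 1–3) follows a single cohomology class. The place at which this class survives is fixed by a subgroup of index prime to $\ell$, and weak approximation shows that the index is $1$. This replaces the dimension counts of [KS, §5] and the separate treatment there of places above $S$.

2. **The global half** (Lemmas 4–5) compares finitely many homomorphisms into an $\mathbb F_\ell$-vector space. By Chebotarev's theorem their kernels cover a Galois group, so one kernel is open. This yields a field isomorphism and its compatibility with $\alpha$ at the same time. It replaces [KS, §§7–9], and needs no bijection of primes, arithmetic equivalence, Gassmann criterion, or extension with prescribed Galois module.

Several ideas are borrowed. Detecting places with Brauer groups is Neukirch's idea. Lemma 1 corresponds to [KS, 3.2, 3.5, 4.3], and we prove its last part by the standard device of twisting a lift. Lemma 3 is a special case of [KS, 6.7] and shortens the argument given there. Lemma 4 is related to the characters with prescribed stabiliser in [So]. Shimizu [Sh] applies Chebotarev's theorem to a finite union of kernels in the setting of $\mathbb Z_\ell$-extensions, and the covering in Lemma 5 is an abelianised form of the condition studied in [MST]. A comparison of characters at Frobenius elements also appears in [O], which assumes Uchida's theorem. No result of these papers is used below.

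## 2. Notation and standard facts

Embed $\Omega_1$ and $\Omega_2$ in $\overline{\mathbb Q}$. Put $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ and $\Gamma_F=\operatorname{Gal}(\overline{\mathbb Q}/F)$. Unless another field is named, a *place* is a place of $\overline{\mathbb Q}$.

For $H=\operatorname{Gal}(E/F)$ with $E\subseteq\overline{\mathbb Q}$, let $H_v=\operatorname{Gal}(E_v/F_v)$ be the stabiliser of $v|_E$. It is the image of $\Gamma_{F,v}=\Gamma_F\cap\Gamma_v$. Two places agree on $F$ exactly when they lie in the same $\Gamma_F$-orbit.

Subgroups are closed and homomorphisms are continuous. We write $H^i(G)=H^i(G,\mathbb F_\ell)$, with trivial action. A *character* of $G$ is an element of $H^1(G)=\operatorname{Hom}(G,\mathbb F_\ell)$. From [NSW, Chapter I] we use the five-term exact sequence, the description of $H^2$ by central extensions, and *continuity*: $H^i(\bigcap U)=\varinjlim H^i(U)$ for a downward directed family of subgroups $U$.

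We need four arithmetic facts. In the first two, $K$ is a number field containing $\mu_\ell$, so that $\mu_\ell\cong\mathbb F_\ell$ as Galois modules.

**(A) Approximation.** If $v_1,\dots,v_n$ are distinct on $K$, then $H^1(\Gamma_K)\to\prod_j H^1(\Gamma_{K,v_j})$ is surjective. Indeed, by Kummer theory this is the map $K^\times/K^{\times\ell}\to\prod_j K_{v_j}^\times/K_{v_j}^{\times\ell}$, which is surjective by weak approximation.

**(B) Brauer groups** [NSW, §§7.1, 7.2, 8.1]. Restriction embeds $H^2(\Gamma_K)=\operatorname{Br}(K)[\ell]$ in the direct sum of the groups $H^2(\Gamma_{K,v})$, one for each place of $K$. If $v$ is finite, then $\Gamma_{K,v}$ has two characters with nonzero cup product, and $H^2(\Gamma_{K,v})$ restricts to zero on every open subgroup of index divisible by $\ell$.

**(C) Chebotarev** [N2, VII.13.4]. Let $M/\mathbb Q$ be finite Galois and let $x\in\Gamma$. For a set of primes $p$ of positive density, there is a place $v$ above $p$ with $\Gamma_v\Gamma_M=\langle x\rangle\Gamma_M$.

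**(T) Tame ramification** [NSW, §7.5]. Let $F$ be algebraic over $\mathbb Q_q$, and let $Q=\operatorname{Gal}(E/F)$ have inertia group $I$. Then $Q/I$ is the Galois group of the residue extension, so it is procyclic. If $Q$ has no nontrivial normal pro-$q$ subgroup, then $I$ is procyclic of order prime to $q$, and $\operatorname{Gal}(\overline F/F)$ acts on $I$ by conjugation through the cyclotomic character.

## 3. The local half

Approximation and the Hasse principle descend to sealed extensions.

**Lemma 1.** *Let $K\supseteq\mu_\ell$ be a number field. Let $G=\operatorname{Gal}(\Omega/K)$, where $\Omega$ is $\ell$-sealed with respect to $S$.*

(a) *If $v_1,\dots,v_n$ are distinct on $K$, then $H^1(G)\to\prod_j H^1(G_{v_j})$ is surjective.*

(b) *If $v$ is not above $S$, then inflation $H^i(G_v)\to H^i(\Gamma_{K,v})$ is bijective for $i=1$ and injective for $i=2$.*

(c) *If $c\in H^2(G)$ is nonzero, then its support $\{v|_K : c|_{G_v}\neq0\}$ is finite and nonempty.*

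*Proof.* Let $T$ be any set of places consisting of one extension of each place of $K$ above $S$. Sealedness is used only through the following observation.

> $(\ast)$ Let $f$ be a homomorphism from $\Gamma_K$ to a profinite group such that $f(\Gamma_\Omega)$ has order $1$ or $\ell$. If $f|_{\Gamma_{K,t}}$ factors through $G_t$ for every $t\in T$, then $f$ factors through $G$.

Indeed, $\ker f$ and $\Gamma_\Omega$ are normal in $\Gamma_K$, so $\ker f$ contains $\Gamma_{\Omega,w}$ for every $w$ above $S$. Hence all places above $S$ split completely in the extension of $\Omega$ cut out by $f|_{\Gamma_\Omega}$. By sealedness this extension is trivial.

(a) Add places to the list, prescribing the zero character at each new place, until it contains a set $T$ as above. By (A), the prescribed characters are restrictions of one character of $\Gamma_K$. By $(\ast)$, it factors through $G$.

(b) Since $(\ast)$ imposes no condition at $v$, the same argument shows that every character of $\Gamma_{K,v}$ comes from a character of $G$. Every such character therefore vanishes on $\Gamma_{\Omega,v}$. This remains true with $K$ replaced by any finite extension $L\subseteq\Omega$. By continuity, every character of $\Gamma_{\Omega,v}$ extends to some $\Gamma_{L,v}$. Hence $H^1(\Gamma_{\Omega,v})=0$, and the five-term sequence gives (b).

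(c) The support is finite by (B) and (b). Suppose it is empty, and let
$$1\to\mathbb F_\ell\to\widetilde G\to G\to1$$
be the central extension with class $c$. Over each $G_v$ it has a homomorphic section $s_v$. By (B), the inflation of $c$ to $\Gamma_K$ vanishes, so the projection $\pi:\Gamma_K\to G$ lifts to a homomorphism $f:\Gamma_K\to\widetilde G$.

On $\Gamma_{K,t}$, the lifts $f$ and $s_t\pi$ differ by a character. By (A) we may multiply $f$ by a character so that $f=s_t\pi$ on $\Gamma_{K,t}$ for all $t\in T$. Then $f$ factors through $G$ by $(\ast)$. So the extension splits and $c=0$, a contradiction. ∎

For the rest of this section, take the setting of the Theorem and assume that $K_1$ and $K_2$ contain $\mu_\ell$. Fix one set $S$ with respect to which both $\Omega_i$ are sealed.

**Lemma 2.** *For every finite place $v$ not above $S$, there is a place $w$ with $\alpha(G_{1,v})\subseteq G_{2,w}$.*

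*Proof.* Put $G=G_2$ and $D=\alpha(G_{1,v})$. We first record two properties of $D$.

(i) Every open subgroup $U\subseteq G$ has a character that is nonzero on $U\cap D$.

(ii) There is a class $c\in H^2(G)$ that is nonzero on $D$, but zero on every open subgroup of $D$ of index divisible by $\ell$.

It suffices to check these for $G_{1,v}\subseteq G_1$. For (i), apply Lemma 1(a,b) over the fixed field of $U$. For (ii), choose two characters of $\Gamma_{K_1,v}$ with nonzero cup product. By Lemma 1(a,b) they come from characters of $G_1$, whose cup product we take as $c$. Every open subgroup of $G_{1,v}$ has the form $\operatorname{Gal}(\Omega_1/L)_v$ with $L/K_1$ finite. If its index is divisible by $\ell$, then $c$ vanishes on it by (B) and by Lemma 1(b) over $L$.

*Step 1: there is a place $w$ with $[D:D_w]$ prime to $\ell$.* For every open subgroup $U\supseteq D$ we have $c|_U\ne0$. By Lemma 1(c), the support of $c|_U$ is a finite nonempty set of places of the fixed field $\Omega_2^U$. These sets form an inverse system under restriction of places, so their inverse limit is nonempty. Thus there is a place $w$ with $c|_{U_w}\ne0$ for all open $U\supseteq D$.

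The intersection of these groups $U_w$ is $D_w=D\cap G_w$, so $c|_{D_w}\neq0$ by continuity. By (ii), every open subgroup of $D$ containing $D_w$ has index prime to $\ell$, as required.

*Step 2: $D_w=D$.* Suppose some $d\in D$ moves $w|_{\Omega_2}$, and let $w'$ extend $d(w|_{\Omega_2})$. Choose an open normal subgroup $U\subseteq G$ such that $w$ and $w'$ are distinct on $\Omega_2^U$, and put $C=D\cap U$.

Since $C$ is normal in $D$, the index $[C:C_w]=[CD_w:D_w]$ is prime to $\ell$. So is the index of $C_{w'}=dC_wd^{-1}$ in $C$. Hence a nonzero character of $C$ is nonzero on both $C_w$ and $C_{w'}$.

By (i), some character $\chi$ of $U$ is nonzero on $C$, and therefore on $C_w$. By Lemma 1(a), some character $\psi$ of $U$ equals $\chi$ on $U_w$ and vanishes on $U_{w'}$. Then $\psi|_C$ is nonzero but vanishes on $C_{w'}$, a contradiction. ∎

**Lemma 3.** *In Lemma 2, suppose that $v$ lies above $p$, that $K_{1,v}=\mathbb Q_p$, and that $\Omega_{1,v}$ is abundant. Then $w$ lies above $p$.*

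*Proof.* The group $G_{1,v}=\operatorname{Gal}(\Omega_{1,v}/\mathbb Q_p)$ is infinite, so $w$ is a finite place. Suppose that it lies above a prime $q\ne p$. Since $G_{1,v}$ embeds in $G_{2,w}$, every quotient $Q$ of $G_{1,v}$ is isomorphic to a group $\operatorname{Gal}(E/F)$ with $F$ algebraic over $\mathbb Q_q$. Let $I\subseteq Q$ denote the inertia group of $E/F$.

Suppose first that $\Omega_{1,v}$ contains the $\mathbb Z_p^2$-extension, and take $Q=\mathbb Z_p^2$. By (T), both $I$ and $Q/I$ are procyclic. Hence both are nontrivial, and $I\cong\mathbb Z_p$. Since $Q$ acts trivially on $I$, (T) gives $\mu_{p^\infty}\subseteq F$. The residue field of $F$ then contains the $\mathbb Z_p$-extension of $\mathbb F_q$, so it has no extension of degree $p$. This contradicts $Q/I\neq1$.

Suppose instead that $\Omega_{1,v}$ contains the maximal tame extension. By (C) for $\mathbb Q(\sqrt p,\sqrt q)$, there is a prime $r\nmid 2pq$ modulo which $q$ is a square and $p$ is not. Take
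$$Q=\operatorname{Gal}\bigl(\mathbb Q_p(\mu_r,p^{1/r})/\mathbb Q_p\bigr)\cong\mathbb F_r\rtimes\langle p\rangle,\qquad\langle p\rangle\subseteq\mathbb F_r^\times .$$
The normal subgroup $\mathbb F_r$ has prime order and is its own centraliser, so every nontrivial normal subgroup of $Q$ contains it. In particular, $Q$ has no nontrivial normal $q$-subgroup. Also $I\ne1$ because $Q$ is nonabelian, so $I\supseteq\mathbb F_r$. By (T), $Q$ acts on $\mathbb F_r$ through the mod $r$ cyclotomic character of $F$, whose values are powers of $q$. So $p$ is a power of $q$ modulo $r$, contrary to the choice of $r$. ∎

## 4. The global half

For homomorphisms $f,f'$ defined on open subgroups of $\Gamma$, write $f\sim f'$ if they agree on some open subgroup. Call the equivalence class of $f$ its *germ*. The group $\Gamma$ acts on germs on the right by
$$f^\gamma(x)=f(\gamma x\gamma^{-1}).$$
The next lemma recovers a number field from a germ.

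**Lemma 4.** *In the setting of Lemma 1, let $A$ be the maximal abelian quotient of $G$ of exponent $\ell$, and let $\rho:\Gamma_K\to A$ be the projection. Then $A$ is infinite, and the stabiliser in $\Gamma$ of the germ of $\rho$ is $\Gamma_K$.*

*Proof.* By Lemma 1(b), $H^1(G_v)\neq0$ for every finite place $v$ not above $S$. So Lemma 1(a) shows that $A$ is infinite. It also shows that, for such $v$,
$$\rho(\Gamma_{K,v})=\rho(\Gamma_{K,v'})\quad\Longrightarrow\quad v|_K=v'|_K, \tag{1}$$
since otherwise some character of $G$ is nonzero on $G_v$ and zero on $G_{v'}$.

The group $\Gamma_K$ fixes $\rho$ because $A$ is abelian. Conversely, suppose $\rho^\gamma\sim\rho$. Choose a finite Galois extension $M/\mathbb Q$ containing $K$ such that $\rho^\gamma=\rho$ on $\Gamma_M$. By (C), there is a finite place $v$ not above $S$ with $\Gamma_v\subseteq\Gamma_M$. Then $\Gamma_{\gamma v}=\gamma\Gamma_v\gamma^{-1}$ also lies in $\Gamma_M$, and $\rho(\Gamma_{\gamma v})=\rho(\Gamma_v)$. By (1), the places $\gamma v$ and $v$ agree on $K$. Hence $\gamma\in\Gamma_K\Gamma_v=\Gamma_K$. ∎

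Return to the setting of the Theorem, still assuming that $K_1$ and $K_2$ contain $\mu_\ell$. Let $\rho_i:\Gamma_{K_i}\to A_i$ be the projections of Lemma 4, with $A_i$ written additively. We also write $\alpha$ for the induced isomorphism $A_1\to A_2$.

**Lemma 5.** *There are $\sigma\in\Gamma$ and $a\in\mathbb F_\ell^\times$ such that $\alpha\rho_1\sim a\rho_2^\sigma$.*

*Proof.* Let $N$ be the Galois closure of $K_1K_2$ over $\mathbb Q$. Consider the homomorphisms
$$\delta_{\sigma,a}=\alpha\rho_1-a\rho_2^\sigma:\ \Gamma_N\to A_2\qquad(\sigma\in\Gamma,\ a\in\mathbb F_\ell).$$
There are only finitely many, since $\rho_2^\sigma$ depends only on the coset $\Gamma_{K_2}\sigma$. We claim that their kernels cover $\Gamma_N$.

Suppose that $x\in\Gamma_N$ lies in none of the kernels. Then there is a homomorphism $\lambda$ from $A_2$ onto a finite group such that
$$\lambda\delta_{\sigma,a}(x)\ne0\quad\text{for all }\sigma,a. \tag{2}$$
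Choose a finite Galois extension $M/\mathbb Q$ containing $N$ such that $\lambda\alpha\rho_1$ and $\lambda\rho_2$ vanish on $\Gamma_M$. By (C) and the abundance of $\Omega_1$, there is a place $v$ above a prime $p\notin S$ such that $\Omega_{1,v}$ is abundant and
$$\Gamma_v\Gamma_M=\langle x\rangle\Gamma_M .$$
In particular $\Gamma_v\subseteq\Gamma_N$, so $K_{1,v}=\mathbb Q_p$. By Lemmas 2 and 3, $\alpha(G_{1,v})\subseteq G_{2,w}$ for some $w$ above $p$. Write $w=\sigma v$ with $\sigma\in\Gamma$.

Pick $y\in\Gamma_v\cap x\Gamma_M$. Then $\alpha(y|_{\Omega_1})$ is the restriction of $\sigma z\sigma^{-1}$ for some $z\in\Gamma_v$, and $z\in x^n\Gamma_M$ for some integer $n$. Since $\Gamma_M$ is normal in $\Gamma$,
$$\lambda\alpha\rho_1(x)=\lambda\alpha\rho_1(y)=\lambda\rho_2^\sigma(z)=n\,\lambda\rho_2^\sigma(x).$$
This contradicts (2) and proves the claim.

Thus $\Gamma_N$ is a finite union of the closed subgroups $\ker\delta_{\sigma,a}$. One of them has an interior point, and so is open. For this pair, $\alpha\rho_1\sim a\rho_2^\sigma$. Finally, $a\ne0$, for otherwise $\rho_1$ would have open kernel and $A_1$ would be finite. ∎

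## 5. Proof of the Theorem

We no longer assume that $K_1$ and $K_2$ contain $\mu_\ell$. Consider pairs $(L_1,L_2)$ of finite Galois extensions $L_i/K_i$ inside $\Omega_i$, both containing $\mu_\ell$, such that
$$\alpha\bigl(\operatorname{Gal}(\Omega_1/L_1)\bigr)=\operatorname{Gal}(\Omega_2/L_2).$$
Every sufficiently small open normal subgroup of $G_1$ gives such a pair. So the pairs form a directed system exhausting $\Omega_1$ and $\Omega_2$.

**Existence.** Fix a pair, and let $\rho_i:\Gamma_{L_i}\to A_i$ now be the projections attached to $\Omega_i/L_i$. Lemma 5 for these extensions gives $\sigma\in\Gamma$ and $a\in\mathbb F_\ell^\times$ with
$$\alpha\rho_1\sim a\rho_2^\sigma. \tag{3}$$
By Lemma 4, the germs of the two sides have stabilisers $\Gamma_{L_1}$ and $\sigma^{-1}\Gamma_{L_2}\sigma$. Hence $\sigma(L_1)=L_2$.

Let $g\in\Gamma_{K_1}$, and choose $h\in\Gamma_{K_2}$ extending $\alpha(g|_{\Omega_1})$. Let $h_*$ be the automorphism of $A_2$ given by conjugation by $h$. Using (3) twice,
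$$a\rho_2^{\sigma g}\ \sim\ \alpha\rho_1^{g}\ =\ h_*\alpha\rho_1\ \sim\ a\,h_*\rho_2^{\sigma}\ =\ a\rho_2^{h\sigma}.$$
By Lemma 4, $\sigma g\in\Gamma_{L_2}h\sigma$. As $h\sigma(L_1)=L_2$, this means that $\sigma g=h\sigma$ on $L_1$.

We have shown that the finite set
$$\Sigma(L_1)=\bigl\{\text{isomorphisms }s:L_1\to L_2\ :\ sg=\alpha(g)s\text{ on }L_1\text{ for all }g\in G_1\bigr\}$$
is nonempty. An element of $\Sigma(L_1)$ maps the fixed field of any subgroup $U\subseteq G_1$ in $L_1$ onto the fixed field of $\alpha(U)$ in $L_2$. So these sets form an inverse system under restriction, and their inverse limit is nonempty. An element of the limit is an isomorphism $\Omega_1\to\Omega_2$ inducing $\alpha$. Taking $U=G_1$ shows that it maps $K_1$ onto $K_2$.

**Uniqueness.** Two isomorphisms inducing $\alpha$ differ by an automorphism of $\Omega_1$ that commutes with $G_1$. Extend this automorphism to $\gamma\in\Gamma$. For any pair $(L_1,L_2)$ and any $x\in\Gamma_{L_1}$, the elements $\gamma x\gamma^{-1}$ and $x$ agree on $\Omega_1$. So $\rho_1^\gamma=\rho_1$, and Lemma 4 gives $\gamma\in\Gamma_{L_1}$. The fields $L_1$ exhaust $\Omega_1$, so $\gamma$ is the identity on $\Omega_1$. ∎

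## 6. The main examples

For completeness we deduce [KS, Theorems 1.2 and 1.3], checking the hypotheses essentially as is done there.

**Corollary.** *The conclusion of the Theorem holds if each $\Omega_i$ is the maximal pro-$\ell$ extension of $K_i(\mu_\infty)$. It also holds if each $\Omega_i$ is the maximal tamely ramified extension of $K_i$.*

*Proof.* Suppose $\Omega$ contains $\mu_\infty$ and has no $\mathbb Z/\ell\mathbb Z$-extension. Then it is $\ell$-sealed with $S=\emptyset$. It is abundant because $\mathbb Q_p(\mu_\infty)$ contains the $\mathbb Z_p^2$-extension of $\mathbb Q_p$. This gives the first case, as well as the algebraically closed and solvably closed cases.

Now let $\Omega$ be the maximal tame extension of a number field $K$. Then $\Gamma_\Omega$ is topologically generated by the wild inertia subgroups of $\Gamma_K$. A quadratic character of $\Gamma_\Omega$ kills those above odd primes $p$, since they are pro-$p$ groups. If the corresponding extension splits at all places above $2$, the character kills the remaining ones too. So $\Omega$ is $2$-sealed with $S=\{2\}$.

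For abundance, recall that the maximal tame extension of $\mathbb Q_p$ is the union of the splitting fields of $X^n-p$ with $p\nmid n$. Given $p$ and $n$, choose a monic $f\in\mathbb Q[X]$ of degree $n$ that is $p$-adically close to $X^n-p$, and $q$-adically close to $(X-1)\cdots(X-n)$ for each prime $q\le n$ other than $p$. By Krasner's lemma, the splitting field $M$ of $f$ has the required completion at $p$, and these primes $q$ split completely in $M$. At all other primes $M$ is tame, because $[M:\mathbb Q]$ divides $n!$. Hence $M\subseteq\Omega$, and $\Omega$ is abundant. ∎
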